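\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
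\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\title[A characterization of Alexander modules]{A characterization of Alexander modules and of their eigenspace decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elduque and Herrad\'on Cueto proved that the semisimple part of the monodromy preserves the mixed Hodge structure on the torsion Alexander modules of a smooth variety. We strengthen their theorem to a necessary and sufficient condition. The torsion Alexander modules of complex varieties are exactly the effective Nori motives $M$ equipped with an automorphism of finite order and a commuting morphism $M(1)\to M$. After a Tate twist, each of these comes from the complement of a smooth irreducible hypersurface in affine space. For smooth varieties of any given dimension, and in any given degree, we also determine exactly which combinations of eigenvalues, Hodge numbers and Jordan blocks occur.
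\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Fix a complex algebraic variety $X$ and a regular function $f\colon X\to\C^*$. The space
\[
X^f=\{(x,z)\in X\times\C\mid f(x)=e^z\}
\]
is an infinite cyclic cover of $X$. The deck transformation $t(x,z)=(x,z+2\pi i)$ makes $H_j(X^f;\Q)$ a finitely generated module over $R=\Q[t^{\pm1}]$. We study the \emph{torsion Alexander module}
\[
A_j(X)=\Tors_R H_j(X^f;\Q).
\]
We write $t=t_{ss}t_u$ for the Jordan--Chevalley decomposition of $t$ on it, and $N=\log t_u$. We call $(U,f)$ \emph{admissible} if $U$ is smooth and connected and $f_*\colon\pi_1(U)\to\Z$ is onto. The following is known.

\begin{thm}\label{thm:known}
Let $(U,f)$ be admissible.
\begin{enumerate}
\item (Elduque--Geske--Herrad\'on Cueto--Maxim--Wang \cite{EGHMW}.) $A_j(U)$ has a canonical mixed Hodge structure (MHS), $t_{ss}$ has finite order, and $N\colon A_j(U)(1)\to A_j(U)$ is a morphism of MHS.
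\item (Elduque--Herrad\'on Cueto \cite[Theorem 1.3]{EH1}.) $t_{ss}$ is an automorphism of this MHS.
\end{enumerate}
\end{thm}

Part (2) says that the decomposition of $A_j(U)$ into generalized eigenspaces is one of MHS. In \cite{EH2} it was extended to finite dimensional quotients of Alexander modules and to maps to semiabelian varieties. For singular $X$, a MHS was constructed by another method in \cite{EHMW}. These results give necessary conditions on a MHS with an operator $t$, and they leave open whether further conditions hold. We strengthen Theorem~\ref{thm:known} until it has a converse.

By a \emph{motive} we mean an effective homological Nori motive over $\C$ with rational coefficients (see Section~\ref{s:nori}). Every motive has an underlying MHS, and every morphism of motives is a morphism of MHS.

\begin{dfn}
A \emph{monodromic motive} is a motive $M$ together with an automorphism $t_{ss}$ of finite order and a morphism $N\colon M(1)\to M$ commuting with $t_{ss}$.
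\end{dfn}

Since $N$ lowers weights, it is nilpotent. Both operators are therefore determined by the linear map $t=t_{ss}e^N$. Here is our main result.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every variety $X$, every $f\colon X\to\C^*$ and every $j$, the $R$-module $A_j(X)$ is naturally a monodromic motive. If $(X,f)$ is admissible, its underlying MHS is that of Theorem~\ref{thm:known}.
\item Conversely, every monodromic motive is isomorphic to $A_j(X)$ for some $j$ and some affine variety $X$ with $X^f$ connected.
\item For every monodromic motive $M$ there is a constant $\kappa$ with the following property. Whenever
\[
m+\kappa\le j\le 2m-\kappa,
\]
there is an irreducible polynomial $f$ in $j+1$ variables, with smooth zero set, such that $A_j(\C^{j+1}\setminus\{f=0\})\cong M(m)$ as monodromic motives.
\end{enumerate}
\end{thm}

In terms of Hodge structures this reads as follows.

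\begin{corollary}
Let $V$ be a rational MHS with a linear automorphism $t$. The following are equivalent.
\begin{enumerate}
\item Some Tate twist of $(V,t)$ is a torsion Alexander module of an admissible $(U,f)$.
\item The same holds with $f$ an irreducible polynomial and $U=\C^n\setminus\{f=0\}$.
\item Some Tate twist of $(V,t)$ underlies a monodromic motive.
\end{enumerate}
\end{corollary}

For instance, up to a Tate twist, each rational summand of the eigenspace decomposition of \cite{EH1} is itself a torsion Alexander module of a hypersurface complement. So is the tensor product of two torsion Alexander modules.

Elduque and Herrad\'on Cueto suggest using their theorem to define a global version of Steenbrink's spectrum. For numerical invariants of this kind we obtain a complete answer, with no twist and in every dimension. The space $\Gr^WA_j(U)\otimes\C$ is graded by Hodge type and by the eigenvalues of $t_{ss}$, and $N$ has type $(-1,-1)$. It therefore has a basis made of \emph{strings} $x,Nx,\dots,N^kx$, with $x$ homogeneous and $N^{k+1}x=0$. Let
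\[
\nu(\lambda,p,q,k)
\]
be the number of strings of length $k+1$ in which $x$ has eigenvalue $\lambda$ and type $(-p,-q)$. We call $\nu$ the \emph{Hodge--Jordan type} of $A_j(U)$. It records the Hodge numbers of all the eigenspaces and, by strictness, the Jordan form of $t$.

\begin{thm}\label{thm:types}
Let $1\le j\le 2n-3$. Let $\nu(\lambda,p,q,k)\in\Z_{\ge0}$ be a finitely supported function of a root of unity $\lambda$ and of integers $p,q$ and $k\ge0$. Then $\nu$ is the Hodge--Jordan type of $A_j(U)$ for some admissible $(U,f)$ with $\dim U=n$ if and only if:
\begin{enumerate}
\item[(a)] $\nu(\lambda,p,q,k)=\nu(\bar\lambda,q,p,k)$;
\item[(b)] for all $w$ and $k$, the sum $\sum_{p+q=w}\nu(\lambda,p,q,k)$ depends only on the order of $\lambda$;
\item[(c)] $\nu(\lambda,p,q,k)=0$ unless $p+q\ge j$ and $\max(p,q)+k\le\min(j,n-1)$.
\end{enumerate}
If $j\le n-1$, then $U$ can be taken affine.
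\end{thm}

In the remaining degrees $\dim A_j(U)\le1$ (Remark~\ref{remk:extreme}). Strings with $k\geq1$ give smooth examples with $t\ne t_{ss}$, whose existence was expected in \cite{EH1}.

\begin{remk}[The Tate twist]
If $M$ has a component of type $(-p,-q)$ and $M(m)\cong A_j(U)$ with $U$ admissible, then (c) forces $m+p\le j\le 2m+p+q$. So the range in Theorem~\ref{thm:main}(3) is optimal up to the additive constant. We do not determine the exact range for a given $M$. If (c) were the only obstruction, Corollary~\ref{cor:fiber} would show that every effective Tate twist of a sub-Hodge structure of the cohomology of a smooth projective variety again occurs in such a cohomology group. This was asked by Grothendieck \cite{Gr}, and as far as we know it is open.
\end{remk}

We rely on several earlier ideas. Part (1) of Theorem~\ref{thm:main} uses the description of the logarithm sheaf by symmetric powers of the Kummer extension \cite{BD}. The comparison with the known MHS uses \cite{EH2,EH3}, so it is not an independent proof of Theorem~\ref{thm:known}(2). Lemma~\ref{lem:kernel} refines, by related methods, the theorem of Fres\'an and Jossen \cite{FJ} that every Nori motive is a quotient of a relative cohomology group. Quadrics $\sum u_iv_i=h$ appear as models of suspensions in \cite{ADF,ADO}, and the polynomial of Section~\ref{s:hyp} is a form of the Cayley trick. The closest results to Theorem~\ref{thm:types} that we know in the literature concern pure Hodge numbers without monodromy \cite{Ar,Sc}. From Schreieder \cite{Sc} we take the use of finite quotients of products, and from Abdulali \cite{Ab} and Arapura \cite{Ar} the use of tensor products of CM Hodge structures.

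Section~\ref{s:background} collects the facts that we need. Part (1) of Theorem~\ref{thm:main} is proved in Section~\ref{s:motivic}, and parts (2) and (3) in Section~\ref{s:converse}. Section~\ref{s:types} contains the proof of Theorem~\ref{thm:types} and is independent of Section~\ref{s:converse}.

\section{Background}\label{s:background}

\subsection{Pairs and motives}\label{s:nori}
Varieties are reduced, quasi-projective and possibly reducible. Homology has rational coefficients unless stated otherwise. A \emph{pair} $\bX=(X,X')$ consists of a variety and a closed subvariety. Products are defined by
\[
(X,X')\times(Y,Y')=(X\times Y,\ X'\times Y\cup X\times Y'),
\]
and likewise for fiber products. We put $\bI=(\A^1,\{0,1\})$. A pair over $\C^*$ is a pair with a morphism $f\colon X\to\C^*$. For such a pair, $\bX^f$ and $A_j(\bX)$ are defined as before, and $\bX_c$ denotes the fiber over $c$.

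We use the following properties of Nori's category; see \cite[Chapters 7--10]{HMS}, \cite{CG} and \cite{FJ}.
\begin{enumerate}
\item[(N1)] It is a $\Q$-linear abelian tensor category with a faithful exact tensor functor to MHS. Each $H_i(\bX)$ is a motive, whose MHS is Deligne's. Maps induced by morphisms of pairs, boundary maps of triples and K\"unneth isomorphisms are morphisms of motives. One has $H_1(\bI)=\Q(0)$ and $H_1(\C^*,1)=\Q(1)$.
\item[(N2)] Let $D$ be a finite quiver whose vertices are groups $H_i(\bX)$ with $\bX$ affine, and whose edges are given by morphisms of pairs and by boundary maps of triples. Let $E_D$ be the algebra of families of linear endomorphisms of the vertices that commute with the edges. The category of motives is the $2$-colimit of the categories of finite dimensional $E_D$-modules. In particular, every motive is a subquotient of a finite sum of such groups $H_i(\bX)$, and every submotive of $H_i(\bX)$ is stable under some $E_D$.
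\end{enumerate}
Affine pairs suffice in (N2) because of Jouanolou's trick, recalled below.

A linear map between motives is \emph{motivic} if it underlies a morphism. By (N1), a bijective morphism is an isomorphism. Also, a linear map $\phi$ is motivic as soon as $i\phi p$ is, for some monomorphism $i$ and epimorphism $p$. For a monodromic motive we write $M=M_1\oplus M_{\ne1}$, where $M_1$ is the kernel and $M_{\neq1}$ the image of $t_{ss}-1$.

\subsection{Alexander modules and fibers}
Let $C$ be a smooth connected affine curve, and let $g\colon C\to\C^*$ induce a surjection of fundamental groups with kernel $K$. Let $\bX$ be a pair over $C$, hence over $\C^*$. It is topologically locally trivial outside a finite set $\Sigma\subset C$ \cite{Ve}. Let $\bF$ be the fiber over a point $p\notin\Sigma$. Around the points $s\in\Sigma$ choose closed discs $\Delta_s$ that have $p$ on their boundary and are otherwise disjoint. Put
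\[
V_s=\ker\bigl(H_*(\bF)\to H_*(\bX|_{\Delta_s})\bigr),
\]
and let $V$ be the $\pi_1(C\setminus\Sigma)$-submodule generated by the $V_s$. The monodromy around $s$ is the identity modulo $V_s$, so $\pi_1(C)$ acts on $H_*(\bF)/V$. The next lemma is a variant of \cite[Corollary 1.8]{EHMW}.

\begin{lemma}\label{lem:fiber}
\leavevmode
\begin{enumerate}
\item $V$ is the kernel of $H_*(\bF)\to H_*(\bX\times_C\widetilde C)$, where $\widetilde C$ is the universal cover.
\item Any lift $\bF\to\bX^f$ induces an isomorphism of the coinvariants $(H_*(\bF)/V)_K$ onto $A_*(\bX)$. Under it, the monodromy corresponds to $t^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $C$ deformation retracts onto the union of the discs and of loops $\gamma_1,\dots,\gamma_r$ at $p$, and the retraction lifts to $\bX$. Pull $\bX$ back to the cover of $C$ given by a normal subgroup $K'$, and let $\Lambda=\Q[\pi_1(C)/K']$. The preimage of $\bF$ has homology $\Lambda\otimes H_*(\bF)$. By excision, the homology relative to this preimage is the free module
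\[
\Lambda\otimes\Bigl(H_{*-1}(\bF)^{\oplus r}\oplus\bigoplus_sH_*(\bX|_{\Delta_s},\bF)\Bigr).
\]
The image of the boundary map is generated over $\Lambda$ by the $V_s$ and by the differences between a class and its transport along a lift of some $\gamma_a$. So the cokernel of the boundary map is $(H_*(\bF)/V)_{K'}$. Taking $K'=1$ gives (1). For $K'=K$ we obtain a finite dimensional submodule of $H_*(\bX^f)$ with torsion-free quotient, which gives (2).
\end{proof}

Take $C=\C^*$. The monodromy theorem, applied to a small loop around $0$, then shows that $t$ is quasi-unipotent on $A_j(\bX)$.

\subsection{Three constructions}\label{s:constructions}
First, over every variety there is a torsor under a vector bundle whose total space is affine (Jouanolou's trick \cite{Jo}).

Second, if $X\subset\A^r$ is smooth, closed and of pure dimension $n$, and $H$ is a general affine hyperplane, then the pair $(X,X\cap H)$ is $(n-1)$-connected (the affine Lefschetz theorem \cite{Ha}).

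Third, morphisms of affine pairs $\bX_0\leftarrow\bY\to\bX_1$ have an affine \emph{double mapping cylinder} \cite[\S3]{FJ}. One embeds $Y$ in $\A^r$ and glues the two ends of $\bY\times\A^1$ to $\bX_0\times\A^r$ and $\bX_1\times\A^r$ along the resulting closed embeddings. Its Mayer--Vietoris sequence is the sequence of a triple, so it is motivic. The construction also works over $\C^*$.

\begin{lemma}\label{lem:cut}
Let $U$ be admissible and $j\ge1$. There is an affine admissible $U'$ of dimension $j+1$ with a morphism $U'\to U$ over $\C^*$ that is bijective on $A_i$ for $i\le j$. Moreover $A_i(U')=0$ for $i>j$.
\end{lemma}

\begin{proof}
Apply Jouanolou's trick, multiply by $\A^j$, and take general hyperplane sections. The last claim follows from Lemma~\ref{lem:fiber}, since the general fiber is affine of dimension $j$.
\end{proof}

\subsection{The MHS on quotients of Alexander modules}
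For $d\ge1$ and $k\ge0$ put
\[
Q^j_{d,k}(\bX)=H_j(\bX^f)/(t^d-1)^{k+1}H_j(\bX^f).
\]
We need the following special cases of the main theorems of \cite{EH2} and \cite{EH3}.

\begin{thm}\label{thm:EH}
For every smooth connected $U$ and every $f\colon U\to\C^*$, the space $Q^j_{d,k}(U,f)$ has a rational MHS such that the following maps are morphisms of MHS:
\begin{enumerate}
\item the automorphism $t_{ss}$;
\item the map $Q^j_{d,k}(U,f)\to Q^j_{bd,k}(U,f^b)$ induced by $(x,z)\mapsto(x,bz)$, for $b\geq 1$;
\item the map $H_j(F)\to Q^j_{d,k}(U,f)$ induced by $x\mapsto(x,0)$, for a smooth subvariety $F\subset f^{-1}(1)$;
\item the natural map $A_j(U)\to Q^j_{d,k}(U,f)$, if $(U,f)$ is admissible and $A_j(U)$ has the MHS of Theorem~\ref{thm:known}.
\end{enumerate}
\end{thm}

Items (2) and (3) are the functoriality of \cite{EH2} for the $b$-th power map of $\C^*$ and for $\{1\}\to\C^*$. Item (4) is the main theorem of \cite{EH3}.

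\section{The semisimple part of the monodromy is motivic}\label{s:motivic}

Let $\cL$ be the local system on $\C^*$ whose stalk at $c$ has as a basis the symbols $[z]$ with $e^z=c$, and let $t[z]=[z+2\pi i]$. For a pair over $\C^*$ we have $H_j(\bX^f)=H_j(\bX;\cL)$. Put $\cL_{d,k}=\cL/(t^d-1)^{k+1}\cL$.

Consider the locally trivial families of affine pairs over $\C^*$ with fibers
\[
\bK_c=\bigl(\C^*\times\A^1,\ \{(1,0),(c,1)\}\bigr),\qquad \bE_c=\{w\mid w^d=c\}\times\bK_c^{\,k}.
\]
The homology of $\bK_c$ lies in degree $1$. Sending $[z]$ to the path $s\mapsto(e^{sz},s)$ identifies it with the stalk of $\cK=\cL/(t-1)^2\cL$. The element $(t-1)[z]$ becomes the class $\ell$ of a loop in $\C^*$. Hence the homology of $\bE_c$ lies in degree $k$ and forms the local system $\cE=\cL_{d,0}\otimes\cK^{\otimes k}$.

\begin{lemma}\label{lem:log}
The map $[z]\mapsto[z]\otimes[z]^{\otimes k}$ identifies $\cL_{d,k}$ with the invariants $\cE^{S_k}$. Under it, $t_{ss}$ is induced by $w\mapsto e^{2\pi i/d}w$, and $N=N_1+\dots+N_k$, where $N_a$ acts as $t-1$ on the $a$-th factor $\cK$.
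\end{lemma}

\begin{proof}
The map commutes with $t$, acting diagonally on $\cE$, and the Jordan--Chevalley decomposition of the diagonal action is as stated. The elements $t_{ss}^aN^b([z]\otimes[z]^{\otimes k})$ with $0\le a<d$ and $0\le b\le k$ form a basis of the invariants. They lie in the image, because $t_{ss}$ and $N$ are polynomials in $t$. Both sides have rank $d(k+1)$.
\end{proof}

\begin{proposition}\label{prop:motive}
For every pair $\bX$ over $\C^*$, the modules $Q^j_{d,k}(\bX)$ and $A_j(\bX)$ are monodromic motives, and the natural maps between them are motivic. So are the maps induced by morphisms of pairs over $\C^*$, the boundary maps of triples over $\C^*$, and the isomorphisms $A_*(\bY\times\bX)\cong H_*(\bY)\otimes A_*(\bX)$ for any pair $\bY$.
\end{proposition}

\begin{proof}
The Serre spectral sequence gives $H_j(\bX;\cE)=H_{j+k}(\bX\times_{\C^*}\bE)$, which is a motive. Up to sign, $S_k$ acts on it by permuting the factors $\bK$. So $H_j(\bX;\cL_{d,k})$ is a direct summand of this motive, and $t_{ss}$ is motivic by Lemma~\ref{lem:log}.

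The endomorphism $t-1$ of $\cK$ is the composite $\cK\to\Q\to\cK$ given by $[z]\mapsto1\mapsto\ell$. The first arrow is induced by the projection $\bK_c\to\bI$. The second is induced by $(\C^*,1)\to\bK_c$, $y\mapsto(y,0)$. Thus each $N_a$ is a morphism $H_j(\bX;\cE)(1)\to H_j(\bX;\cE)$, and $H_j(\bX;\cL_{d,k})$ is a monodromic motive. For $d\mid d'$ and $k\le k'$, the projection $\cL_{d',k'}\to\cL_{d,k}$ is induced by $w\mapsto w^{d'/d}$ and by $\bK_c\to\bI$ on $k'-k$ factors. So it is motivic on homology.

By the universal coefficient theorem over $R$, the module $Q^j_{d,k}(\bX)$ is the image of the map $H_j(\bX;\cL_{d,k'})\to H_j(\bX;\cL_{d,k})$ for $k'\gg k$. Now choose $d$ and $k$ such that $(t^d-1)^{k+1}$ kills $A_j(\bX)$. Then $A_j(\bX)$ embeds in $Q^j_{d,k}(\bX)$. By Lemma~\ref{lem:fiber} it is the image of $Q^j_{d,k}(\bF)$ for a general fiber $\bF$, so it is a submotive. The projections show that this structure does not depend on $d$ and $k$. The last sentence of the statement follows from (N1) applied to $\bX\times_{\C^*}\bE$.
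\end{proof}

For $\theta\in\Q$ and $c=e^{2\pi i\theta}$, let $\iota_\theta$ be the map in homology induced by the lift $\bX_c\to\bX^f$, $x\mapsto(x,2\pi i\theta)$.

\begin{lemma}\label{lem:theta}
The map $e^{-\theta N}\iota_\theta\colon H_j(\bX_c)\to Q^j_{d,k}(\bX)$ is a morphism of MHS. For $\theta=0$ it is motivic.
\end{lemma}

\begin{proof}
By functoriality we may assume $\bX=\bX_c$, so that $H_j(\bX;\cE)=H_j(\bX)\otimes\cE_c$. The map is then
\[
x\longmapsto x\otimes[2\pi i\theta]\otimes\bigl([2\pi i\theta]-\theta\ell\bigr)^{\otimes k}.
\]
The middle factor is the class of a point. The rational class $[2\pi i\theta]-\theta\ell\in H_1(\bK_c)$ has period zero against $dy/y$, which spans $F^1H^1(\bK_c)$. It therefore defines a morphism of MHS $\Q(0)\to H_1(\bK_c)$. For $\theta=0$ this morphism is induced by $\bI\to\bK_1$, $s\mapsto(1,s)$.
\end{proof}

Together with Lemma~\ref{lem:fiber}, this describes the MHS by means of a single fiber.

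\begin{corollary}\label{cor:fiber}
For all but finitely many roots of unity $c=e^{2\pi i\theta}$, the map $e^{-\theta N}\iota_\theta\colon H_j(\bX_c)\to A_j(\bX)$ is a surjective morphism of MHS.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
After Proposition~\ref{prop:motive}, it remains to compare the two MHS when $(U,f)$ is admissible. A surjective morphism of MHS determines the filtrations of its target. So it suffices to prove Corollary~\ref{cor:fiber} for the MHS of Theorem~\ref{thm:known}. Write $\theta=a/b$ with $b\geq1$, and assume that the fiber $F=U_c$ is smooth.

The map $(x,z)\mapsto(x,bz)$ identifies $U^f$ with one of the $b$ components of $U^{f^b}$. The deck transformation $\tau$ of $U^{f^b}$ permutes these components cyclically, and $\tau^b$ restricts to $t$. For suitable $d$ and $k$, the induced map
\[
\rho\colon A_j(U)\to Q^j_{bd,k}(U,f^b)
\]
is therefore injective, and $\rho N=b\log(\tau_u)\rho$. By Theorem~\ref{thm:EH}(2) and (4), $\rho$ is a morphism of MHS. Since $f^b=1$ on $F$, we have the map $\iota'$ induced by $F\to U^{f^b}$, $x\mapsto(x,0)$, and $\rho\iota_\theta=\tau^a\iota'$. Hence
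\[
\rho\, e^{-\theta N}\iota_\theta=\tau_u^{-a}\tau^a\iota'=\tau_{ss}^a\iota'.
\]
The right side is a morphism of MHS by Theorem~\ref{thm:EH}(1) and (3). As $\rho$ is injective and strict, $e^{-\theta N}\iota_\theta$ is one as well.
\end{proof}

\section{Every monodromic motive is an Alexander module}\label{s:converse}

We write a monodromic motive as a quotient of the Alexander module of a fibration, and we kill the kernel by modifying one fiber. Then we remove the singularities and pass to a hypersurface complement.

\subsection{Step 1: submotives as kernels}

\begin{lemma}\label{lem:kernel}
Let $\bZ$ be an affine pair and $B\subset H_i(\bZ)$ a submotive. There are an affine pair $\bS$ whose homology is $\Q(0)$, placed in a single degree $s$, and a morphism of affine pairs $\bZ\times\bS\to\bW$, such that $B$ is the kernel of
\[
H_i(\bZ)=H_{i+s}(\bZ\times\bS)\to H_{i+s}(\bW).
\]
\end{lemma}

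\begin{proof}
Choose $D$ as in (N2) such that $B$ is stable under $E_D$. We first simplify $D$. For a triple $X''\subset X'\subset X$, the boundary map is given up to sign by the morphisms
\[
(X,X')\xrightarrow{\,x\mapsto(x,0)\,}\bigl(X\times\A^1,\ X'\times0\cup X''\times\A^1\cup X\times1\bigr)\longleftarrow(X',X'')\times\bI,
\]
the second of which is a homology isomorphism (see \cite[\S3]{FJ}). Multiply each vertex of $D$ by a power of $\bI$ so that all degrees equal some $n$. Then replace each boundary edge by two morphisms as above. An element of the new algebra commutes with all the old edges, so $B$ is still stable. We may thus assume that the vertices are $T_v=H_n(\bX_v)$, that every edge $\alpha\colon v\to w$ is a morphism of pairs, and that $\bX_0=\bZ\times\bI^{n-i}$.

Choose a linear map $\phi\colon T_0\to\Q^r$ with kernel $B$, and put $L_v=\Hom(H_n(\bX_v;\Z),\Z^r)$. After scaling, $\phi\in L_0$. To $x\otimes\psi\in T_v\otimes L_v$ attach the map $\epsilon\mapsto\psi(\epsilon x)$ on $E_D$. Dualizing the definition of $E_D$ shows that this identifies $\Hom(E_D,\Q^r)$ with the quotient of $\bigoplus_vT_v\otimes L_v$ by the elements
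\begin{equation}\label{eq:coend}
x\otimes\psi\alpha_*-\alpha_*x\otimes\psi\qquad(\alpha\colon v\to w,\ x\in T_v,\ \psi\in L_w).
\end{equation}
The class of $x\otimes\phi$ vanishes if and only if $\phi(E_Dx)=0$, that is, if and only if $x\in B$.

It remains to realize this quotient geometrically. Regard a finite simplicial graph as an affine variety: its vertices are the basis vectors of an affine space, and its edges are the lines joining them. This preserves the homotopy type, and simplicial maps become morphisms. Choose connected pointed graphs $\Gamma_v$ with $H_1(\Gamma_v;\Z)=L_v$, and fix a basis of each $L_v$. Let $\Pi$ be a pointed polygon. If it has enough sides, then the class $\phi$, the basis elements $\psi$ and the classes $\psi\alpha_*$ are all represented by pointed simplicial maps from $\Pi$. We denote these maps by the same symbols. Put
\[
\bT=\coprod_v\bX_v\times\Gamma_v,\qquad \bT'=\coprod_{\alpha\colon v\to w}\ \coprod_\psi\bX_v\times\Pi,
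\]
where $\psi$ runs over the basis of $L_w$. Define $a,b\colon\bT'\to\bT$ by $a=\id\times\psi\alpha_*$ and $b=\alpha\times\psi$. Then $H_{n+1}(\bT)=\bigoplus_vT_v\otimes L_v$, and the image of $a_*-b_*$ is spanned by the elements \eqref{eq:coend}.

Let $\bW$ be the double mapping cylinder of the maps $(a,\id)$ and $(b,\id)$ from $\bT'\sqcup\bT$ to $\bT$. By Mayer--Vietoris, the kernel of $H_{n+1}(\bT)\to H_{n+1}(\bW)$ is the image of $a_*-b_*$. So we can take $\bS=\bI^{n-i}\times\Pi$ and the composite $\bX_0\times\Pi\xrightarrow{\id\times\phi}\bT\to\bW$.
\end{proof}

\begin{corollary}[cf.\ \cite{FJ}]\label{cor:quotient}
Every motive is a quotient of $H_i(\bY)$ for some affine pair $\bY$ and some $i$.
\end{corollary}

\begin{proof}
Using disjoint unions and powers of $\bI$, (N2) shows that the motive is a quotient of a submotive $B$ of a single group $H_i(\bZ)$. By Lemma~\ref{lem:kernel}, $B$ is the image of the boundary map from the homology of the mapping cone of $\bZ\times\bS\to\bW$.
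\end{proof}

\subsection{Step 2: realization by a singular variety}\label{s:singular}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $M$ be a monodromic motive with $t_{ss}^d=1$ and $N^{k+1}=0$. Choose an epimorphism $q\colon H_i(\bY)\to M$ as in Corollary~\ref{cor:quotient}. Put $\bZ=\bY\times\bE$ and $n=i+k$. Since $\bZ$ is locally trivial over $\C^*$, Lemma~\ref{lem:theta} gives an isomorphism of motives
\[
\iota_0\colon H_n(\bZ_1)=H_i(\bY)\otimes\cE_1\xrightarrow{\ \sim\ }H_n(\bZ^f)=A_n(\bZ).
\]
Under it, the deck transformation is the inverse of the action of $t$ on $\cE_1$.

Let $s\colon H_i(\bY)\to A_n(\bZ)$ be the morphism $y\mapsto y\otimes[0]\otimes[0]^{\otimes k}$. By the proof of Lemma~\ref{lem:log}, the morphisms $t_{ss}^aN^bs$ identify
\[
\bigoplus_{0\le a<d,\ 0\le b\le k}H_i(\bY)(b)
\]
with the summand of $S_k$-invariants of $A_n(\bZ)$. Project onto this summand and apply the morphisms $t_{ss}^aN^bq$. The result is an epimorphism of monodromic motives $A_n(\bZ)\to M$. Its kernel $B$ is a $t$-stable submotive of $H_n(\bZ_1)$.

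Apply Lemma~\ref{lem:kernel} to $B$, replace $\bZ$ by $\bZ\times\bS$, and increase $n$ accordingly. We get a morphism $g\colon\bZ_1\to\bW$ whose kernel on $H_n$ is $B$. Regard $\bW$ as a pair over the point $1\in\C^*$, and let $\bX$ be the double mapping cylinder of $\bZ\leftarrow\bZ_1\to\bW$. The Mayer--Vietoris sequence of the covers is
\[
R\otimes H_n(\bZ_1)\to A_n(\bZ)\oplus\bigl(R\otimes H_n(\bW)\bigr)\to H_n(\bX^f)\to R\otimes H_{n-1}(\bZ_1).
\]
It shows that $A_n(\bZ)\to H_n(\bX^f)$ has kernel $RB=B$. The cokernel is an extension of a submodule of $R\otimes H_{n-1}(\bZ_1)$ by $R\otimes\operatorname{coker}g_*$, so it is torsion-free. Hence $A_n(\bX)\cong A_n(\bZ)/B\cong M$.

Finally we replace the pair $\bX=(X,X')$ by a variety. After multiplying by $\bI$, we may assume that $n\ge1$ and $H_0(\bX^f)=0$. Embed $X$ over $\C^*$ as a proper closed subvariety of $P_0=\A^r\times\C^*$, and put
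\[
X^+=X\times0\ \cup\ X'\times\A^1\ \cup\ P_0\times1\ \subset\ P_0\times\A^1.
\]
The morphisms $\bX\leftarrow(X\times0\cup X'\times\A^1,\ X'\times1)\to(X^+,P_0\times1)$ induce isomorphisms on the homology of the covers, and $P_0^f$ is contractible. So $(X^+)^f$ is connected and $A_n(X^+)\cong M$.
\end{proof}

\subsection{Step 3: realization by a smooth variety}
Let $P$ be a smooth variety over $\C^*$ with a simple normal crossing divisor $D+D'$. Assume that $D$ is smooth and is cut out by a section $h$ of a line bundle $L$. For $b\ge1$ let $T$ be the total space of $L^{\oplus b}\oplus\cO^{\oplus b}$, with fiber coordinates $(u,v)$, and put
\[
Z=\{u_1v_1+\dots+u_bv_b=h\}\subset T.
\]

\begin{lemma}\label{lem:quadric}
The variety $Z$ is smooth, $Z|_{D'}$ is a simple normal crossing divisor on it, and there is an isomorphism of monodromic motives
\[
A_{j+2b}(T,\ Z\cup T|_{D'})\cong A_j(P,\ D\cup D')(b).
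\]
\end{lemma}

\begin{proof}
Away from $D$, the map $Z\to P$ is smooth. Near a point of $D$, choose coordinates $x_1=h,x_2,\dots$ in which $D'$ is given by a monomial in $x_2,x_3,\dots$. Then $u,v,x_2,x_3,\dots$ are coordinates on $Z$. This proves the first two claims.

Let $\bB_b=(\A^{2b},\{\sum u_iv_i=1\})$, and consider the morphism over $P$
\begin{equation}\label{eq:join}
(P,D\cup D')\times\bB_b\to(T,\ Z\cup T|_{D'}),\qquad(x,u,v)\mapsto(x,h(x)u,v).
\end{equation}
It is an isomorphism over $P\setminus D$. Over a coordinate polydisc centered on $D$, the source has a factor $(\Delta,0)$, with $\Delta$ a disc. The target has a factor $(\Delta\times\A^{2b},\{\sum u_iv_i=x_1\})$. Both factors are pairs of contractible spaces, so source and target are acyclic there. By the Leray spectral sequences over $P$ and over $P^f$, the map \eqref{eq:join} and its lift to the covers are homology isomorphisms.

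It remains to see that the homology of $\bB_b$ is $\Q(b)$, in degree $2b$. This is clear for $b=1$. Now apply \eqref{eq:join} with one pair of variables to $(P,D)=\bB_{b-1}$ and $h=1-\sum_{i<b}u_iv_i$. It gives a homology isomorphism $\bB_{b-1}\times\bB_1\to\bB_b$, and we conclude by induction.
\end{proof}

\begin{proposition}\label{prop:smooth}
For every monodromic motive $M$ there are $j\ge1$, $m\ge0$ and an admissible $U$ with $A_j(U)\cong M(m)$.
\end{proposition}

\begin{proof}
In the notation of Section~\ref{s:singular}, the boundary map gives $A_{n+1}(P_0\times\A^1,X^+)\cong M$. Take a log resolution $P\to P_0\times\A^1$ that is an isomorphism outside $X^+$. The preimage of $X^+$ is a normal crossing union of smooth divisors $D_1,\dots,D_r$. The variety $P$ is admissible, and $A_{n+1}(P,\bigcup D_i)\cong M$ by excision.

Apply Lemma~\ref{lem:quadric} with $D=D_r$, $D'=\bigcup_{i<r}D_i$ and $b>\dim P$. The cover of $(T,T|_{D'})$ has no homology above degree $2\dim P$. So the boundary map and excision give
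\[
M(b)\cong A_{n+1+2b}(T,\ Z\cup T|_{D'})\cong A_{n+2b}(Z,Z|_{D'}).
\]
The map $Z\to P$ has connected fibers and a section, so $Z$ is admissible. The divisor $Z|_{D'}$ is a union of $r-1$ smooth divisors. After $r$ such steps no divisor is left.
\end{proof}

\subsection{Step 4: realization by a hypersurface complement}\label{s:hyp}
For a variety $Y$ with a function $g\colon Y\to\C$, let
\[
\bG(Y)=\bigl(Y\times\C^*,\ \{(x,y)\mid g(x)=y\}\bigr).
\]
We regard it as a pair over $\C^*$ by means of $y$.

\begin{lemma}\label{lem:graph}
For $f\colon U\to\C^*$, there is an isomorphism of monodromic motives
\[
A_{j+1}(\bG(U))\cong A_j(U)_{\ne1}\oplus A_j(U)_1(1).
\]
\end{lemma}

\begin{proof}
The cover of $\bG(U)$ is the pair $(U\times\C,U^f)$. The exact sequence of chain complexes
\[
0\to C_*(U^f)\xrightarrow{t-1}C_*(U^f)\to C_*(U)\to0
\]
gives an $R$-linear isomorphism $\psi\colon H_{j+1}(U\times\C,U^f)\to H_j(U^f)$. It is natural in $(U,f)$, and the boundary map is $\partial=(t-1)\psi$. So the morphism $\partial$ is an isomorphism on the summands with eigenvalues different from $1$.

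For the eigenvalue $1$, consider the bijections
\[
\psi'=\frac{t-1}{\log t}\,\psi\colon\ Q^{j+1}_{1,k}(\bG(U))\to Q^j_{1,k}(U)(1).
\]
First replace $U$ by a general fiber $F$. Then $H_j(F^f)$ is free, so $N$ induces a monomorphism $Q^j_{1,k}(F)(1)\to Q^j_{1,k+1}(F)$. The composite
\[
Q^{j+1}_{1,k+1}(\bG(F))\twoheadrightarrow Q^{j+1}_{1,k}(\bG(F))\xrightarrow{\ \psi'\ }Q^j_{1,k}(F)(1)\xrightarrow{\ N\ }Q^j_{1,k+1}(F)
\]
is $\partial$, so $\psi'$ is motivic for $F$. By Lemma~\ref{lem:fiber} and the naturality of $\psi$, for $k\gg0$ its source maps onto $A_{j+1}(\bG(U))_1$ and its target onto $A_j(U)_1(1)$. So $\psi'$ is an isomorphism between these two motives.
\end{proof}

\begin{proposition}\label{prop:hyp}
Let $U\subset\A^n$ be a smooth closed subvariety with trivial normal bundle of rank $b\ge1$, and let $h_1,\dots,h_r$ generate its ideal. Let $f$ be a polynomial with no zeros on $U$, and put
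\[
g(x,u)=f(x)+u_1h_1(x)+\dots+u_rh_r(x).
\]
Then $g$ is irreducible with smooth zero set, and for all $j\geq0$
\[
A_{j+2b}\bigl(\A^{n+r}\setminus\{g=0\}\bigr)\cong A_j(U)_{\ne1}(b)\oplus A_j(U)_1(b+1).
\]
\end{proposition}

\begin{proof}
The scheme $\{g=0\}$ is an affine space bundle over $\A^n\setminus U$, which gives the first claim. The boundary map identifies the left side with $A_{j+2b+1}(\bG(\A^{n+r}))$. By Lemma~\ref{lem:graph}, it suffices to identify this with $A_{j+1}(\bG(U))(b)$.

Let $\mathcal D=\Spec\C[x,s,v_1,\dots,v_r]$, with $v_i=h_i/s$, be the deformation to the normal bundle. It is smooth over the $s$-line. Its fiber $\mathcal D_1$ is $\A^n$, its fiber $\mathcal D_0$ is the normal bundle, and $\{v=0\}=U\times\A^1$. For $Y=\mathcal D_1,\mathcal D,\mathcal D_0$, form the pair $\bG(Y\times\A^r)$ using the function $f+\sum u_iv_i$. Both members of this pair are smooth over $Y$. Over $\{v\ne0\}$, both are affine space bundles over $\{v\ne0\}\times\C^*$, so the cover of the pair is acyclic there. Over $\{v=0\}$, the pair is the product of $\bG(U)$ with an affine space. In all three cases the Gysin sequence thus identifies the homology of the cover with that of the cover of $\bG(U)$, shifted by $2b$. By transversality, these identifications commute with the inclusions
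\[
\bG(\A^{n+r})\to\bG(\mathcal D\times\A^r)\leftarrow\bG(\mathcal D_0\times\A^r).
\]
So these inclusions induce isomorphisms of the motives $A_*$.

Now $v$ embeds $\mathcal D_0\cong U\times\A^b$ as a subbundle of $U\times\A^r$. Restricting the linear form $u$ to this subbundle makes $\mathcal D_0\times\A^r$ an affine space bundle over $U\times\A^{2b}$, and the function becomes $f+\sum_{i\le b}u_i'v_i'$. The pair $\bG(U\times\A^{2b})$ for this function is the pair $(T,Z)$ of Lemma~\ref{lem:quadric}, for $(P,D)=\bG(U)$, $h=y-f$ and $D'=\emptyset$. That lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $M'=M_{\ne1}(1)\oplus M_1$. Proposition~\ref{prop:smooth} and Lemma~\ref{lem:cut} give a smooth affine $U_0$ with $A_{j_0}(U_0)\cong M'(m_0)$ and $A_i(U_0)=0$ for $i>j_0$. Replace $U_0$ by the total space of its normal bundle in some affine space. Then its tangent bundle is trivial. So its normal bundle in any affine space is stably trivial, and $U_0$ has a closed embedding with trivial normal bundle of some rank $b_0$.

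Let $a\ge0$ and $U=U_0\times(\C^*)^a$. By the K\"unneth formula, $A_{j_0+a}(U)\cong M'(m_0+a)$. As $(\C^*)^a$ is the hypersurface $x_0\cdots x_a=1$, the variety $U$ has closed embeddings with trivial normal bundle of every rank $b>b_0$. Extend $f$ to a polynomial. Proposition~\ref{prop:hyp} gives a hypersurface complement with $A_j\cong M(m)$ for
\[
j=j_0+a+2b,\qquad m=m_0+1+a+b.
\]
These equations have a solution with $a\ge0$ and $b>b_0$ as soon as $j-m$ and $2m-j$ exceed a constant. Finally, add dummy variables if necessary and restrict to a general affine subspace of dimension $j+1$. The hypersurface stays smooth and irreducible by Bertini's theorem, and $A_j$ is unchanged by the affine Lefschetz theorem.
\end{proof}

\section{The Hodge numbers of the eigenspaces}\label{s:types}

The constructions above give no control of the degree. For Theorem~\ref{thm:types} we use instead quotients of products of a few explicit families.

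\subsection{Four families}
Let $E$ be a cyclotomic field, possibly $\Q$, and let $\mu$ be its group of roots of unity. Note that $-1\in\mu$.

\begin{dfn}
An \emph{$E$-family of degree} $\delta\in\{1,2\}$ is a smooth, topologically locally trivial morphism $\cF\to S$ with connected fibers $F$, where $S\subset\C^*$ is a dense Zariski open set, together with an action of $\mu$ over $S$. We require that:
\begin{itemize}
\item $H_i(F)=0$ for $0<i<\delta$;
\item the action of $\mu$ makes $M=H_\delta(F)$ an $E$-vector space;
\item the monodromy on $M$ factors through $\pi_1(\C^*)$.
\end{itemize}
We give $M$ the MHS of the fiber over a general root of unity, and let $t$ act as the inverse of the monodromy.
\end{dfn}

Three of our families are constant.
\begin{enumerate}
\item[(T)] The torus $\cO_E\otimes\C^*$ has degree $1$, and $M=E(1)$.
\item[(A)] If $E\ne\Q$ and $\Phi$ is a CM type of $E$, the abelian variety $\C^\Phi/\cO_E$ has degree $1$. Here $\dim_EM=1$. The eigenline of an embedding $\chi\colon E\to\C$ has type $(-1,0)$ if $\chi\in\Phi$, and $(0,-1)$ otherwise.
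\item[(Q)] If $E=\Q$, the quadric $x^2+y^2+z^2=1$ with the antipodal action has degree $2$, and $M=\Q(1)$.
\end{enumerate}
The fourth family, which we call (K), produces the Jordan blocks.

\begin{lemma}\label{lem:K}
There is an $E$-family of degree $2$ for which $M$ is an extension of $E(1)$ by $E(2)$, and $t$ is unipotent and different from $1$.
\end{lemma}

\begin{proof}
Let $l=|\mu|$. For $c\ne0,1$ consider the smooth affine surface of Danielewski type
\[
Y=\{(x,y,w)\in\C\times\C^*\times\C\mid (y+c/y-1-c)\,w=x^l-1\}.
\]
The group $\mu$ acts by multiplying $x$, and it commutes with the involution $\gamma(x,y,w)=(-x,c/y,w)$. Over each of the points $y=1$ and $y=c$ there lie $l$ disjoint lines, indexed by $x\in\mu$. Their complement is $(\C^*\setminus\{1,c\})\times\C$. Let $I$ be the space of rational combinations of the lines over $y=1$ whose coefficients have sum zero. The Gysin sequence gives
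\[
H^1(Y)=\Q\eta,\qquad H^2(Y)=I\oplus\gamma I,\qquad H^3(Y)=0,
\]
where $\eta=dy/(2\pi iy)$ and $\gamma\eta=-\eta$.

As a representation of $\mu$ we have $I=I_E\oplus I'$ with $I_E\cong E$. Put
\[
L=(1-\gamma)I_E\oplus(1+\gamma)I'.
\]
Let $T\to Y$ be the torus bundle $\Spec\bigoplus_D\cO_Y(D)$, where $D$ runs over the integral divisors in $L$. The actions of $\mu$ and $\gamma$ lift canonically to $T$, and the construction works in families over $c$. The Leray spectral sequence has terms $H^a(Y)\otimes\bigwedge^bL$, and its differential sends $D\in L$ to $\pm[D]$. This differential is injective on $L$ and on $\bigwedge^2L$. Hence $H^1(T)=\Q\eta$, and there is an exact sequence
\[
0\to H^2(Y)/L\to H^2(T)\to\eta\otimes L\to0.
\]
The first term is spanned by the preimages of the lines, so it has type $(1,1)$. The last term embeds in $H^2$ of their complement, so it has type $(2,2)$. Taking invariants, $H^1(T)^\gamma=0$, and $H^2(T)^\gamma$ is an extension of $\eta\otimes(1-\gamma)I_E\cong E$ by $(1+\gamma)I_E\cong E$.

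Let $S$ be a dense open set of values of $c$ over which everything is locally trivial. Take a loop in $S$ with winding number $n$ around $0$. Let $\widehat T\to\widehat Y$ be the families over this loop, and let $\xi$ be the pullback of the generator of $H^1(S^1)$. The class $\eta$ and the classes of the lines extend to $\widehat Y$, so $H^*(\widehat Y)=H^*(Y)\otimes H^*(S^1)$ additively. On the lines over $y=1$ the class $\eta$ restricts to $0$, and on those over $y=c$ it restricts to $n\xi$. By the projection formula,
\[
\eta\cup[D]=0\quad\text{and}\quad\eta\cup[\gamma D]=n\,\xi\cup[\gamma D]\qquad\text{for }D\in I.
\]

A class in $H^2(T)$ is fixed by the monodromy if and only if it extends to $\widehat T$. Those coming from $H^2(Y)$ do. Consider a class with image $\eta\otimes(1-\gamma)D$, where $0\ne D\in I_E$. By the spectral sequence of $\widehat T\to\widehat Y$, it extends if and only if the differential kills $\eta\otimes(1-\gamma)D+\xi\otimes D'$ for some $D'\in L$. This says that $\xi\cup[D'-n\gamma D]=0$, that is, $n\gamma D\in L$. Since $L\cap\gamma I=0$, it happens exactly when $n=0$.

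So the monodromy on $H^2(T)^\gamma$ factors through $\pi_1(\C^*)$ and is nontrivial. It is unipotent, as it is trivial on both graded pieces. We take $F=(T\times(\A^2\setminus0))/\gamma$, where $\gamma$ acts by $-1$ on $\A^2$.
\end{proof}

\subsection{Truncated products}
The fibers of these families have unwanted homology above degree $\delta$. We remove it by taking linear sections that move with the base point.

\begin{proposition}\label{prop:product}
For $1\le i\le r$ let $\cF_i$ be an $E_i$-family of degree $\delta_i$, with group $\mu_i$ and homology $M_i$. Let $\Pi\subset S_r$ be a subgroup with $\cF_{\pi i}=\cF_i$ for all $\pi\in\Pi$, and let $\Gamma=(\prod\mu_i)\rtimes\Pi$. There is an admissible $(X,f)$ with a free action of $\Gamma$ preserving $f$, and an isomorphism of graded MHS
\[
A_*(X)\cong\bigotimes_{i=1}^r(\Q\oplus M_i)
\]
that commutes with $t$ and $\Gamma$. Here $M_i$ is placed in degree $\delta_i$.
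\end{proposition}

\begin{proof}
We may assume that all the families have the same base $S$. Multiply $\cF_i$ by $\A^2\setminus0$ with the scalar action, and apply Jouanolou's trick to the quotient by $\mu_i$. This does not change $H_{\le\delta_i}(F_i)$. We may thus assume that $\mu_i$ acts freely and that $\cF_i/\mu_i$ is closed in $\A^n\times S$.

Let $B_i$ be the space of affine linear maps $\A^n\to\A^{\dim F_i-\delta_i}$. A point $(\beta,c)\in B_i\times S$ cuts out a subvariety $F_i'$ of the fiber $F_i$ over $c$. Outside a proper closed subset $\Delta_i\subset B_i\times S$, these form a smooth, locally trivial family of affine varieties of dimension $\delta_i$. By the affine Lefschetz theorem, $F_i'$ is connected and $H_*(F_i')$ maps onto $H_{\le\delta_i}(F_i)=\Q\oplus M_i$. Shrink $S$ so that $\Delta_i$ contains no slice $B_i\times\{c\}$. We make the same choices for all $i$ in one orbit of $\Pi$.

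Next choose a smooth connected affine curve $C$ with a free action of $\Pi$ and an invariant map $g\colon C\to S$ that is onto on $\pi_1$. For example, take the preimage in $\operatorname{Conf}_r(\C)\times S$ of a general curve section of $(\operatorname{Conf}_r(\C)/\Pi)\times S$.

For one index $i$ in each orbit, let $\Pi_i$ be its stabilizer. Choose a finite dimensional space $O_i$ of functions on $C/\Pi_i$ that contains $1$ and generates the coordinate ring. Take a general $\beta_i\in B_i\otimes O_i$, view it as a map $C\to B_i$, and put $\beta_{\pi i}=\beta_i\circ\pi^{-1}$. For every $i$, let $X_i\subset\cF_i\times_SC$ be the subvariety cut out over $p\in C$ by $\beta_i(p)$.

The quotient of $X_i$ by $\mu_i\times\Pi_i$ is a general linear section of $(\cF_i/\mu_i)\times_S(C/\Pi_i)$ in a closed affine embedding. So $X_i$ is smooth and connected of dimension $\delta_i+1$, and the pair $(\cF_i\times_SC,X_i)$ is $(\delta_i+1)$-connected. Pulling back to the contractible cover $\widetilde C$ gives $H_a(X_i\times_C\widetilde C)=H_a(F_i)$ for $a\le\delta_i$. Let $V_i\subset H_*(F_i')$ be the subspace attached to $X_i\to C$ in Lemma~\ref{lem:fiber}. Part (1) of that lemma now gives
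\begin{equation}\label{eq:trunc}
H_*(F_i')/V_i=H_{\le\delta_i}(F_i).
\end{equation}

The map $X_i\to C$ is smooth and locally trivial outside the finite set
\[
\Sigma_i=\{p\in C\mid(\beta_i(p),g(p))\in\Delta_i\}.
\]
These sets are pairwise disjoint. Indeed, fix $p$ and $i\ne i'$. The pair $(\beta_i(p),\beta_{i'}(p))$ is a surjective linear function of our parameters, because $\Pi$ acts freely and each chosen space $O_i$ separates the points of $C/\Pi_i$. So the condition $p\in\Sigma_i\cap\Sigma_{i'}$ has codimension at least $2$, while $p$ moves in a curve.

Put $X=X_1\times_C\dots\times_CX_r$. Near each fiber all factors but one are smooth over $C$, so $X$ is smooth. It is flat over $C$ with connected general fiber, hence admissible. The group $\Gamma$ acts freely on it. Over a disc around a point of $\Sigma_i$, it is topologically the product of $X_i$ with the other fibers. So the subspace $V$ attached to $X$ is $\sum_iV_i\otimes\bigotimes_{i'\ne i}H_*(F'_{i'})$. The group $K$ acts trivially on the spaces \eqref{eq:trunc}, and Lemma~\ref{lem:fiber}(2) gives $A_*(X)=\bigotimes_iH_{\le\delta_i}(F_i)$.

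Finally let $\cF=\cF_1\times_S\dots\times_S\cF_r$. By Lemma~\ref{lem:fiber} with $C=S$, this tensor product is also a direct summand of $A_*(\cF)$. The $\Gamma$-equivariant morphism $X\to\cF$ identifies $A_*(X)$ with that summand. Corollary~\ref{cor:fiber} for $\cF$ identifies the MHS, and $e^{-\theta N}$ commutes with $t$ and $\Gamma$.
\end{proof}

The eigenvalues are introduced by a twist.

\begin{lemma}\label{lem:twist}
Let $(U,f)$ be admissible, and let $\sigma$ be an automorphism of $U$ with $\sigma^d=1$ and $f\sigma=f$. There is an admissible $U'$ such that $A_j(U')$ is the MHS $A_j(U)$, with $t$ replaced by $\sigma t$.
\end{lemma}

\begin{proof}
Let $U'$ be the quotient of $\{(x,w)\mid w^d=f(x)\}$ by the free action $(x,w)\mapsto(\sigma x,e^{2\pi i/d}w)$. The map $(x,z)\mapsto([x,e^{z/d}],z)$ is a homeomorphism $U^f\to U'^f$. It carries $\sigma t$ to the deck transformation, so it preserves $N$. It is algebraic on each fiber, so it preserves the MHS by Corollary~\ref{cor:fiber}.
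\end{proof}

\subsection{Proof of Theorem~\ref{thm:types}}
Condition (a) is necessary by complex conjugation. The sums in (b) are determined by the ranks of the powers of $N$ on the eigenspaces of $t_{ss}$ in the spaces $\Gr^W_{-w}A_j(U)\otimes\C$. These ranks are Galois invariant, so (b) is necessary. By Corollary~\ref{cor:fiber}, $A_j(U)$ is a quotient of $H_j$ of a smooth variety of dimension $n-1$. So (c) follows from Deligne's bounds \cite[Th\'eor\`eme 8.2.4]{De}.

Conversely, let $\nu$ satisfy (a)--(c), and assume first that $n\ge j+1$. If $\nu=0$, take $U=\C^*\times\A^{n-1}$. Otherwise, by (a) and (b), $\nu$ is a sum of \emph{elementary} types of the following form. One is given a cyclotomic field $E$, an element $\sigma\in\mu$, and integers $w$ and $k$. For each embedding $\chi\colon E\to\C$ there is one string $(\chi(\sigma),p_\chi,q_\chi,k)$, where $p_\chi+q_\chi=w$ and $p_{\bar\chi}=q_\chi$. For eigenvalues of order $d\ge3$, take $E=\Q(\zeta_d)$. For the eigenvalues $\pm1$, take $E=\Q$ for a string with $p=q$, and $E=\Q(i)$ for a conjugate pair of strings with $p\ne q$.

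Fix an elementary type and put $a=w-j$ and $p'_\chi=p_\chi-a-k$. By (c), $a\ge0$ and $p_\chi'=j-q_\chi-k\ge0$. The number
\[
b=p'_\chi+p'_{\bar\chi}=j-a-2k
\]
does not depend on $\chi$. Take $a$ copies of the family (T) and $k$ copies of (K). If $E=\Q$, add $b/2$ copies of (Q). If $E\ne\Q$, add $b$ families (A), with CM types chosen so that each $\chi$ lies in exactly $p'_\chi$ of them. The degrees of these families add up to $j$.

Apply Proposition~\ref{prop:product} to the families of all the elementary types together. Let $\Pi$ permute the copies of (K) within each type. Multiplying the roots of unity within each type gives a surjection from $\Gamma$ onto a product of groups $\mu$, one for each type. Let $\Gamma'$ be its kernel and $U=X/\Gamma'$. Then $U$ is admissible and $A_*(U)=A_*(X)^{\Gamma'}$.

We compute the invariants for one type. Expand $\bigotimes_i(\Q\oplus M_i)$, and consider a summand that involves some but not all of the $M_i$. An element of $\Gamma'$ with one entry $-1$ among the factors involved and one among the others acts on it by $-1$. So this summand has no invariants. On the summand that involves all the $M_i$, the roots of unity impose the relations of a tensor product over $E$. The group $S_k$ permutes the factors from (K) without signs, since they have degree $2$. So the invariants are $\Q$ in degree $0$ and
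\[
M=\operatorname{Sym}^k_E(M_{(\mathrm K)})\otimes_E\ \bigotimes\nolimits_E\{M_i\mid\cF_i\text{ of kind (T), (A) or (Q)}\}
\]
in degree $j$. By Lemma~\ref{lem:K}, $t$ is unipotent on $M$, and the $\chi$-eigenspace of $\Gr^WM\otimes\C$ is a single string of length $k+1$. It starts in type
\[
-(k+a+p'_\chi,\ k+a+p'_{\bar\chi})=(-p_\chi,-q_\chi).
\]

The tensor product over all the types has $A_j(U)=\bigoplus M$ as its part of degree $j$. The group $\Gamma/\Gamma'$ acts on $U$, and on each $M$ it acts by scalars in $\mu$. Apply Lemma~\ref{lem:twist} to the element of $\Gamma/\Gamma'$ whose components are the given $\sigma$. The result has Hodge--Jordan type $\nu$ in degree $j$. Lemma~\ref{lem:cut} makes it affine of dimension $j+1$, and we multiply it by $\A^{n-j-1}$.

Now assume that $n\le j\le2n-3$. Put $s=j-n+1$ and $j'=j-2s\ge1$. The function $\nu(\lambda,p+s,q+s,k)$ satisfies (a)--(c) for degree $j'$ and dimension $j'+1$. So it is realized by an affine $U'$ of dimension $j'+1$, and $A_i(U')=0$ for $i>j'$. Then $U'\times\mathbb P^s$ has dimension $n$, and $A_j(U'\times\mathbb P^s)=A_{j'}(U')(s)$ has type $\nu$. \qed

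\begin{remk}\label{remk:extreme}
Let $U$ be admissible of dimension $n$, with general fiber $F$. Then $A_0(U)=\Q$, and $A_j(U)=0$ for $j>2n-2$. The kernel of $\pi_1(\C^*\setminus\Sigma)\to\Z$ acts transitively on the components of $F$: if it had $d>1$ orbits, the image of $f_*$ would lie in $d\Z$. By Lemma~\ref{lem:fiber}, $A_{2n-2}(U)$ is therefore $0$ or $\Q(n-1)$, with $t=1$. For $n\geq2$ the two cases occur for $\C^*\times\A^{n-1}$ and $\C^*\times\mathbb P^{n-1}$.
\end{remk}

\end{document}
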